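\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{\bf Cusps, Cuts and Uniqueness of the\\ Planar Four-Point Correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the loop integrands of the four-point correlator in planar $\mathcal N=4$ super Yang--Mills theory. Consecutive loop orders are related by an interpolation condition called the cusp rule, or double-triangle rule. We prove that this rule alone determines the integrand at every loop order, which answers a question of Bourjaily, He, Shi and Tang. The proof reduces the vanishing of residues to Steinitz's moves on planar quadrangulations.
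\end{abstract}

\section{Introduction}

Correlation functions in planar $\mathcal N=4$ super Yang--Mills theory are computed, order by order, as integrals of rational functions. For the four-point correlator of the stress-tensor multiplet, the $\ell$-loop integrand is a function $F_n$ of $n=\ell+4$ points of spacetime. Eden, Heslop, Korchemsky and Sokatchev found that it is symmetric in all $n$ points and expands in planar graphs \cite{EHKS1,EHKS2}. Its light-like limits give the squared scattering amplitudes of the theory. The problem we solve is algebraic, and no physics enters the proofs.

Fix a nondegenerate symmetric bilinear form on $\C^6$. Let $\Qh$ be its cone of null vectors and let $Q\subset\PP^5$ be the corresponding quadric. This is complexified spacetime, or equivalently the Grassmannian ${\rm Gr}(2,4)$. For $x_i,x_j\in\Qh$, the number $x_{ij}=\langle x_i,x_j\rangle$ is their squared distance.

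\begin{definition}[Cusp rule]\label{def:rule}
A rational function $F_n$ on $\Qh^n$ is \emph{planar} if it has the form
\begin{equation}\label{eq:planar}
F_n=\sum_\Gamma\frac{N_\Gamma}{\prod_{ij\in\Gamma}x_{ij}},
\end{equation}
where $\Gamma$ runs over the simple planar graphs on $\{1,\dots,n\}$, and $N_\Gamma$ is a polynomial which is homogeneous of degree $\deg_\Gamma(i)-4$ in each $x_i$. Put $P_n=F_n\prod_{i<j}x_{ij}$. The \emph{cusp rule} is
\begin{equation}\label{eq:cusp}
P_{n+1}(x_1,\dots,x_n,x_2)=2\,x_{13}\,x_{24}x_{25}\cdots x_{2n}\,P_n(x_1,\dots,x_n)\quad\text{whenever }x_{12}=x_{23}=0 .
\end{equation}
\end{definition}

\begin{remark}
Equation \eqref{eq:cusp} is \cite[Equation (2.16)]{HSTZ} with denominators cleared. The correlator has $P_5=1$, and it is planar for $n\ge6$. In the physics literature, $N_\Gamma$ is a polynomial in the $x_{ij}$, and the symmetrized monomials in \eqref{eq:planar} are called \emph{$f$-graphs}. The \emph{double-triangle rule} imposes \eqref{eq:cusp} with the $x_{ij}$ treated as independent variables. Our ansatz is larger and our condition is weaker, so our uniqueness theorem covers that setting.
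\end{remark}

Determining $F_n$ from its singular limits has a long history. In \cite{EHKS2}, a light-cone condition was shown to suffice through six loops and conjectured to suffice always; see \cite{BDSSV} for the parallel conjecture on amplitudes. Three graphical rules led to ten loops \cite{BHT}. He, Shi, Tang and Zhang derived the cusp rule and reached eleven loops \cite{HSTZ}. Twelve loops followed in \cite{BHST}, and thirteen, under some working assumptions, in \cite{Dian}. For amplitudes, Corradini and Henn verified uniqueness from soft and collinear conditions in a finite range of cases \cite{CH}.

The cusp rule is not a recursion. Already at eight loops there is an $f$-graph which does not contribute to the left side of \eqref{eq:cusp} \cite{HSTZ}. At thirteen loops, Dian found two parameters which remain free when the triangle and rung rules are added \cite{Dian}. In both cases, equations of \emph{higher} order remove the ambiguity. Bourjaily, He, Shi and Tang ask whether these rules, or the double-triangle rule by itself, determine the integrand to all orders \cite[Outlook]{BHST}. We show that the answer is yes.

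\begin{theorem}\label{thm:main}
Set $P_5=1$. There is at most one sequence $(F_n)_{n\ge6}$ of symmetric planar functions which satisfies the cusp rule for all $n\ge5$.
\end{theorem}

That the correlator is such a sequence is the physical input from \cite{EHKS1,EHKS2,HSTZ}, which we neither prove nor use. Theorem \ref{thm:main} is about functions on four-dimensional spacetime. It fixes the coefficients of the $f$-graphs up to the Gram determinant identities among them. Conformal invariance of the numerators is not assumed, and follows from uniqueness. For each $n$, finitely many instances of the rule suffice (Corollary \ref{cor:finite}).

We consider the difference of two solutions and ask on which planar graphs it has a nonzero residue. The cusp rule shows that this set of graphs is closed under certain local moves. Most moves are proved by restricting to a Schubert line, conic, plane or quadric in ${\rm Gr}(2,4)$ and comparing zeros and poles with the degree. Ranestad, Sinn and Telen use this technique to prove that the one-loop amplituhedron has a unique adjoint \cite{RST}. Our moves first enlarge the graph, which is how higher loop orders enter. We then simplify it by Steinitz's method \cite[Section 13.1]{Gru} until we reach a contradiction.

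The outline is as follows. Section \ref{sec:2} introduces the residues, called cuts, and the varieties on which they are defined. Section \ref{sec:3} turns the cusp rule into vertex splitting. Section \ref{sec:4} establishes the local moves. In Section \ref{sec:5} we reduce to quadrangulated disks, and in Section \ref{sec:6} we show that all disks with the same perimeter are equivalent. Theorem \ref{thm:main} is proved in Section \ref{sec:7}.

\section{Null configurations and cuts}\label{sec:2}

All graphs are simple. We write $M+y(a,b,\dots)$ for the graph $M$ with a new vertex $y$ joined to $a,b,\dots$. The \emph{defect} of $M$ is $\delta(M)=2|V(M)|-|E(M)|$. A triangle-free planar graph with at least three vertices has $\delta\ge4$. Hence every triangle-free planar graph has a vertex of degree at most three.

The \emph{null graph} of a configuration $(x_i)$ in $\Qh$ has an edge $ij$ when $x_{ij}=0$. For a triangle-free planar graph $M$, let $X_M^\circ$ be the set of configurations with null graph $M$ in which any four or fewer vectors are linearly independent. Let $X_M$ be its closure.

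\begin{lemma}\label{lem:X}
The variety $X_M^\circ$ is nonempty and irreducible, and the differentials $dx_e$, $e\in E(M)$, are independent at each of its points. If $\deg y\le3$, then $X_M$ contains all pairs $(x,x_y)$ with $x\in X^\circ_{M-y}$ and $x_y\in\Qh$ orthogonal to the neighbours of $y$.
\end{lemma}
\begin{proof}
We use induction and remove $y$. Its neighbours are independent and pairwise non-orthogonal. So their orthogonal complement $H$ meets $Q$ in an irreducible quadric which spans $H$. No further $x_k$ is orthogonal to $H$, by independence. No three vectors $x_k$ span $H$, since that would give a $K_{3,3}$ in $M$. Hence the generic point of each fibre lies in $X^\circ_M$. The new differentials are independent in the $x_y$-direction, because $x_y$ and its neighbours are independent.
\end{proof}

For $x_{ab}\ne0$, let $\Sigma_{ab}=Q\cap x_a^\perp\cap x_b^\perp\cong\PP^1\times\PP^1$. We call the lines on this surface \emph{rulings}. Two points of $\Sigma_{ab}$ are orthogonal exactly when they lie on a common ruling. If $bj$ is an edge and $a$ is adjacent to neither $b$ nor $j$, we put
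\[ p(a;bj)=x_{ab}\,x_j-x_{aj}\,x_b\ \in\ \Sigma_{ab}\cap\Sigma_{aj}. \]
On $\Sigma_{ab}$, the form $\langle\,\cdot\,,x_j\rangle$ vanishes on the two rulings through $p(a;bj)$.

\begin{lemma}\label{lem:generic}
Let $x\in X_M$ be generic.
\begin{enumerate}
\item The point $p=p(a;bj)$ is not orthogonal to any $x_k$ with $k\ne a,b,j$.
\item If $(a,v,b,j)$ is an induced path, exactly two points $q\in Q$ are orthogonal to its four vertices. They are not orthogonal to any other $x_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two points $q$ are the intersections of the rulings of $\Sigma_{ab}$ through $x_v$ with those through $p$; note that $\langle p,x_v\rangle=x_{ab}x_{vj}\ne0$. Let $U$ be the subgraph induced on $\{a,b,j,k\}$ in case 1 and on $\{a,v,b,j,k\}$ in case 2. Then $\delta(U)\le7$.

We claim that $X_M$ dominates $X_U$. By Lemma \ref{lem:X} and induction, it suffices to show that if $h\ge1$ vertices lie outside $U$, then one of them has degree at most three. Suppose not. Each has at most three neighbours in $U$, and two adjacent ones share no neighbour. This forces $h\ge3$. There are at most $2h-4$ edges among these vertices, so summing their degrees gives the contradiction
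\[4h\le(2h-4)+|E(M)|-|E(U)|\le 4h-8+\delta(U)<4h.\]
Thus $x_k$ is generic subject to its edges in $U$. If $p$ or $q$ were orthogonal to $x_k$, it would lie in the span of the neighbours of $k$ in $U$. These are at most two null vectors, which are not orthogonal. So $p$ or $q$, being null, would be proportional to one of them, and it is not.
\end{proof}

From now on, $(G_n)$ is the difference of two sequences as in Theorem \ref{thm:main}, and $P_n=G_n\prod_{i<j}x_{ij}$. We put $G_n=0$ for $n\le5$, so that \eqref{eq:cusp} holds for all $n\ge3$. \emph{We assume that some $G_n$ is nonzero}, and derive a contradiction in Section \ref{sec:7}.

Fix expansions \eqref{eq:planar} of the $G_n$. After averaging, the numerators $N_\Gamma$ are equivariant under relabelling. The \emph{cut} along a graph $E$ on $n$ vertices is
\[ [E]=\sum_{\Gamma\supseteq E}\frac{N_\Gamma}{\prod_{e\in\Gamma\setminus E}x_e}. \]
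We evaluate it only where $x_e=0$ for all $e\in E$. It has degree $\deg_E(i)-4$ in $x_i$. A factor $x_e$ can occur in its denominator only if $E+e$ is planar. Where this factor vanishes and the other denominators do not, we have $x_e[E]=[E+e]$. At a configuration with null graph exactly $E$, we have $P_n=[E]\prod_{e\notin E}x_e$.

\begin{example}[$n=5$]
For the correlator itself, $P_6$ is the sum of $x_{ij}x_{kl}x_{rs}$ over the $15$ perfect matchings. Set $x_6=x_2$ and $x_{12}=x_{23}=0$. Two matchings survive, and they give $2x_{13}x_{24}x_{25}$, as required by \eqref{eq:cusp}. In terms of cuts, the rule reads $[12,23,16,26,36]=2x_{13}[12,23]$ at $x_6=x_2$. The five edges on the left form the double triangle.
\end{example}

A graph $M$ will always be accompanied by $L$ extra isolated vertices, the \emph{spectators}. Thus $[M]$ is a cut of $G_n$ with $n=|V(M)|+L$.

\begin{definition}
A triangle-free graph $M$ is \emph{live} if it is planar and $P_n$ does not vanish identically on $X_M\times\Qh^L$. Equivalently, $[M]\ne0$ there. Otherwise $M$ is \emph{dead}.
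\end{definition}

Deleting an edge from a live graph gives a live graph, since $X_M\subset X_{M-e}$ by the independence of the differentials. A single vertex is live for some $L$. We fix the \emph{smallest} $L$ for which some nonempty connected graph is live.

This choice lets us ignore the spectators. Let $M$ be connected, triangle-free and planar, let $v\in M$, and let $k$ be a spectator. The residue of $[M]$ along $x_{vk}=0$ is the cut of the connected graph $M+k(v)$ with $L-1$ spectators, so it is zero. Hence $[M]$ is a rational function on $X_M$ with values in a fixed finite-dimensional space: the functions of degree $-4$ in each spectator whose only poles are simple poles between spectators. This property survives multiplication by the $x_{ij}$ with $i,j\in M$, and passage to limits. All functions whose poles we count below arise in this way. Therefore we fix generic spectators, and \emph{they contribute no poles}. The remaining vectors are also generic unless specified.

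We finish with terminology for plane graphs. A planar graph is \emph{rigid} if it is a subdivision of a $3$-connected graph. The paths corresponding to the edges of the latter are its \emph{threads}. We use the following standard facts; see \cite[Chapter 2]{MT}.
\begin{itemize}
\item A rigid graph has a unique embedding in the sphere. So the denominators of its cut, among its own vertices, join vertices on a common face.
\item Its faces are induced cycles. Two faces meet in a thread, in a vertex, or not at all. A thread which contains two vertices of a face lies on that face.
\item Conversely, a $2$-connected plane graph with at least four faces is rigid if any two faces have empty or connected intersection.
\item Adding a path across a face, between vertices not on a common thread, preserves rigidity.
\end{itemize}
A graph is \emph{admissible} if it is rigid and triangle-free, and no two vertices of degree two are adjacent. A \emph{corner} $(a,v,b)$ consists of three consecutive vertices of a face.

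\section{Splitting vertices}\label{sec:3}

Our first goal is a live graph whose poles are controlled by its faces.

\begin{proposition}\label{prop:rigid}
There is a live rigid graph.
\end{proposition}

Let $(a,v,b)$ be a path in $M$, and let $S$ be the set of the other neighbours of $v$. A \emph{splitting} along $(a,v,b)$ is obtained from $M+y(a,b)$ by replacing $vs$ with $ys$ for all $s$ in some subset of $S$. Splitting preserves the defect and creates no triangles. The deformation along a null line in the next proof is the BCFW shift \cite{BCFW}.

\begin{lemma}\label{lem:split}
If $M$ is live, it has a live splitting $M'$ along $(a,v,b)$ such that $M'+vy$ is planar.
\end{lemma}
\begin{proof}
Fix $x^0\in X_M^\circ$ with $P_n(x^0)\ne0$. For a splitting $M'$, let $Y_{M'}$ be the germ at $(x^0,x^0_v)$ defined by the edges of $M'$. By Lemma \ref{lem:X} it is smooth, and on its tangent space $\omega=d(x_y-x_v)$ takes every value in $\{x_a,x_v,x_b\}^\perp$. A generic such $\omega$ is not null and is not orthogonal to any $x_s$, $s\in S$. It is also not in the span of $x_v$ and two other $x_i$, because $M$ has no triangles. Hence, if $M'$ is planar, the generic point of $Y_{M'}$ lies in $X^\circ_{M'}$.

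Suppose the lemma fails. Then $P_{n+1}$ vanishes on $Y_{M'}\cap\{x_{vy}=0\}$ for every splitting. Indeed, when $M'+vy$ is not planar, this follows from \eqref{eq:planar}.

Let $Z=\{x_{av}=x_{vb}=0\}\subset\Qh^n$. Near $x^0$, the functions $t_e=x_e$ for the other edges of $M$ are part of a coordinate system on $Z$. Choose holomorphically a second point $w(x)$ on a ruling of $\Sigma_{ab}$ through $x_v$, and put $x_y=x_v+\epsilon w$. Then $x_{ys}=t_{vs}+\epsilon\langle w,x_s\rangle$. Here $\langle w,x_s\rangle\ne0$. Otherwise $x_s$ would be a null vector in the span of $x_v,w,x_a,x_b$, hence orthogonal to $x_a$ or $x_b$, and $M$ would have a triangle. In the local ring of $Z\times\C$ at $(x^0,0)$, consider
\[ I=(\,t_e: v\notin e\,)+(\,t_{vs}\,x_{ys}: s\in S\,). \]
This is a complete intersection which is reduced where $\epsilon\ne0$, so it is radical. Each of its branches lies in some $Y_{M'}\cap\{x_{vy}=0\}$. Thus $P_{n+1}\in I$. Setting $\epsilon=0$ and using \eqref{eq:cusp}, we find
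\[P_n\prod_{s\in S}t_{vs}\in(\,t_e: v\notin e\,)+(\,t_{vs}^2:s\in S\,).\]
The coefficient of $\prod_s t_{vs}$ gives $P_n(x^0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Take a live connected graph and delete edges to get a live tree. It has at least three vertices, since otherwise its cut has negative degree and no poles. One splitting gives a live connected graph with exactly one cycle.

Suppose that $a,v,b$ are consecutive on the cycle and that $v$ has a neighbour $k$ off the cycle. Split along $(a,v,k)$. Call the two copies $v',v''$, where $v''$ is adjacent to $b$, and delete the edge $av''$. The unique cycle now passes through $a,v',k,v'',b$, and fewer vertices lie off it. Repeating this gives a live cycle $(1,2,3,4,\dots)$. Split along $(1,2,3)$, creating $y$, and then along $(y,3,4)$. The result is a subdivision of $K_4$.
\end{proof}

\begin{lemma}\label{lem:3conn}
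Suppose that a rigid graph $M$ with $r\ge0$ leaves attached is live. Then the same holds for a $3$-connected graph $M'$ with $\delta(M')=\delta(M)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:split} along a path $(w,v,c)$ in $M$. Leaves stay leaves. Since $M'+vy$ is planar and $M$ is rigid, the other neighbours of $v$ in $M$ are divided into the two arcs between $w$ and $c$.

Let $w$ have degree two and let $v$ have degree at least three. If $\deg v\ge4$, choose $c$ not next to $w$ around $v$. Then no face of $M$ contains both $w$ and $c$, so intersections of faces stay connected and $M'$ is rigid. It has fewer vertices of degree two. If $\deg v=3$, then $M'=M+y(w,c)$ is rigid. Either $c$ had degree two and the count drops, or the count is unchanged and the first case applies to $y$ and its neighbour $c$.
\end{proof}

At a corner, the cusp rule gives an exact formula.

\begin{lemma}\label{lem:soft}
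Let $(a,v,b)$ be a path in a triangle-free planar graph $M$. On $X_M$,
\[ [M+y(a,v,b)]\big|_{x_y=x_v}=\begin{cases}2x_{ab}[M]&\text{if }\deg v=2,\\ x_{ab}[M]&\text{if $\deg v\ge3$, $M$ is rigid or $K_{2,3}$, and $(a,v,b)$ is a corner.}\end{cases}\]
In particular, if $(a,v,b)$ is a corner of a live rigid graph $M$ and $M+y(a,b)$ is rigid, then $M+y(a,b)$ is live.
\end{lemma}
\begin{proof}
Keep $Z$, $t_e$ and $S$ as above. On $Z$, the cusp rule says $[av,vb,ya,yv,yb]=2x_{ab}[av,vb]$ at $x_y=x_v$. Take the Laurent coefficient of $\prod t_e^{-1}$. On the right we get $2x_{ab}[M]$. A graph $\Gamma$ contributes on the left only if it contains all edges of $M-v$, and $vs$ or $ys$ for each $s\in S$. This settles the case $S=\emptyset$.

Otherwise, $v$ and $y$ cannot both have a neighbour in $S$ in such a $\Gamma$. For $M=K_{2,3}$ this would give a $K_{3,3}$. For rigid $M$, the faces at $v$ form a subdivided wheel. Contracting its rim to a triangle with vertices $a$, $b$ and $S$ would give a $K_5$ minor. So $S$ is attached entirely to $v$ or entirely to $y$, and the two contributions are equal by symmetry.

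For the last claim, $x_{yv}[M+y(a,b)]$ is regular at $x_y=x_v$ because faces are induced, and its value there is $x_{ab}[M]$.
\end{proof}

\begin{lemma}\label{lem:twin}
Let $M$ be admissible, and let $a,w,b,j$ be consecutive on a face with at least five sides, where $\deg w=2$. If $x_y=x_w$ moves on a ruling of $\Sigma_{ab}$ through $p(a;bj)$, then
\[ [M+y(a,w,b,j)]=x_{ab}\,[M+wj], \]
and both sides are regular at $p(a;bj)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:soft} to $(a,w,b)$, multiply by $x_{wj}$ and restrict to the ruling. No term on the left contains both $yj$ and $wj$, because $w$ and $j$ share no face of the rigid graph $M+y(a,b,j)$. The terms with $yj$ and those with $wj$ contribute equally. The other denominators are nonzero at $p(a;bj)$ by Lemma \ref{lem:generic} for $M-w$.
\end{proof}

\section{Local moves}\label{sec:4}

We now show that two moves preserve liveness in both directions. The first is a form of the rung rule \cite{EHKS2,BHT}. The second is the analogue of the Yang--Baxter move for on-shell diagrams \cite{ABCGPT}. We cannot appeal to those diagrams, since the cuts of $G_n$ are not known to factor into amplitudes.

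\begin{theorem}\label{thm:moves}
Let $M$ be a triangle-free plane graph.
\begin{enumerate}
\item Let $M$ be rigid or $K_{2,3}$, with a face $(a,v,b,c)$, and suppose that $M+y(a,b)$ is rigid. Then $M+y(a,b)$ is live if and only if $M$ is live.
\item Let $M$ be admissible, with a hexagonal face $(1,\dots,6)$. Then $M+y(1,3,5)$ is live if and only if $M+y(2,4,6)$ is live.
\end{enumerate}
\end{theorem}

We call the second move a \emph{cube move}. It rests on the following vanishing statement. Formula \eqref{eq:collinear} in its proof is a counterpart of the collinear condition for amplitudes in \cite[Equation (1.1)]{CH}. Here it is a consequence of the cusp rule.

\begin{lemma}\label{lem:collinear}
Let $M$ be admissible, with a pentagonal face $(a,v,b,j,k)$, and let $p=p(a;bj)$. Then $[M+y(a,b,j)]$ vanishes at $x_y=p$. If $\deg k=2$, then also $[M+kb]$ vanishes at $x_k=p$.
\end{lemma}
\begin{proof}
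Let $f$ be the other face at the edge $bj$. It does not contain $a$, since threads have length at most two.

Assume first that $f=(s,b,j,t)$ is a quadrilateral. Restrict $\Lambda=[M+y(b,j)]$ to the line $x_y=\alpha x_b+\beta x_j$. It has degree $-2$. Its denominators involving $y$ are $x_{yv}$ and $x_{ys}$, which are multiples of $\beta$, then $x_{yk}$ and $x_{yt}$, which are multiples of $\alpha$, and finally $x_{ya}$, which vanishes at $p$. If $s\ne v$, no term contains both $yv$ and $ys$. Hence
\[ (\beta\Lambda)\big|_{\beta=0}=\sum_{c\in\{v,s\}}\frac{[M+y(c,b,j)]\big|_{x_y=\alpha x_b}}{x_{cj}}=\frac{2[M]}{\alpha} \]
by Lemma \ref{lem:soft}. This includes the case $s=v$, where $\deg b=2$ and the sum has one term. The same argument applies at $\alpha=0$. So $\Lambda-2[M]/(\alpha\beta)$ has degree $-2$ and at most one simple pole. Therefore
\begin{equation}\label{eq:collinear}
\Lambda=\frac{2[M]}{\alpha\beta}.
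\end{equation}
In particular $x_{ya}\Lambda$ vanishes at $p$, as claimed.

Now let $f$ have at least five sides. Write $\{b,j\}=\{c,c'\}$ with $\deg c\ge3$, and let $(s,c,c')$ be the corner of $f$ at $c$. The first case applies to the admissible graph $M+z(s,c')$. Multiplying by $x_{zc}$ and letting $x_z\to x_c$, we get
\[ [M+z(s,c,c')+y(a,b,j)]=0\quad\text{at }(x_y,x_z)=(p,x_c). \]
Lemma \ref{lem:soft} holds for any number of spectators, so we may apply it to $(s,c,c')$ with $y$ as an extra spectator. In the resulting identity, cut $ya$ and $yc'$. No remaining term contains $yz$, because $a\notin f$. Multiplying by $x_{yc}$ and letting $x_y\to p$ shows that the displayed cut equals $x_{sc'}[M+y(a,b,j)]$. This proves the first claim.

For the second, multiply the first by $x_{yk}$, let $x_k\to p$, and apply Lemma \ref{lem:twin} to $a,k,j,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
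For part 1, the function $x_{yv}x_{yc}[M+y(a,b)]$ of $x_y\in\Sigma_{ab}$ has degree zero and no poles, so it is constant. By Lemma \ref{lem:soft}, its value is $x_{vc}x_{ab}[M]$.

For part 2 we work on $\Sigma_{25}$. For $i\in\{1,3,4,6\}$, the form $\langle\,\cdot\,,x_i\rangle$ vanishes on the two rulings through a point $p_i$. By Lemma \ref{lem:generic}, no two of the $p_i$ lie on a common ruling. Choose rulings $\ell_i\ni p_i$, with $\ell_1,\ell_4$ in one family and $\ell_3,\ell_6$ in the other. Let $(i,j)$ be one of the pairs $(1,3)$, $(6,4)$, and let $(i',j')$ be the other. On $\ell_i\times\ell_j$ consider
\[ T_{ij}(x_y,x_z)=x_{yz}\,x_{yi'}\,x_{zj'}\,[M+y(2,5,i)+z(2,5,j)]. \]
This function has no poles, so it is a bilinear form. It vanishes for $x_y=p_i$, by Lemma \ref{lem:collinear} for a pentagon of $M+z(2,5)$. Likewise it vanishes for $x_z=p_j$. So either $T_{ij}=0$, or $T_{ij}$ is nonzero whenever $x_y\ne p_i$ and $x_z\ne p_j$.

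At the point $(\ell_1\cap\ell_6,\ \ell_3\cap\ell_4)$, both $T_{13}$ and $T_{64}$ equal
\[x_{yz}[M+y(2,5,1,6)+z(2,5,3,4)].\]
Hence $T_{13}=0$ if and only if $T_{64}=0$.

Next, apply Lemma \ref{lem:soft} to the path $(2,y,5)$ in $M+y(2,5)$, with new vertex $z$. Multiply by $x_{yi}x_{yj}$ and let $x_y=x_z$ tend to $\ell_i\cap\ell_j$. In a planar term containing $yz$, neither $y$ nor $z$ is adjacent to both $i$ and $j$, and neither $i$ nor $j$ is adjacent to both $y$ and $z$. We obtain
\[ T_{ij}(x_y,x_y)=x_{25}\,x_{yi'}\,x_{yj'}\,[M+y(2,5,i,j)]\quad\text{at }x_y=\ell_i\cap\ell_j . \]

Suppose that $M+y(2,4,6)$ is dead. Then $[M+y(2,4,5,6)]$ vanishes at $\ell_4\cap\ell_6$. So $T_{64}=0$, $T_{13}=0$, and $[M+y(1,2,3,5)]$ vanishes at $\ell_1\cap\ell_3$. The two choices of families give the two zeros of $x_{y2}$ on the conic $x_{y1}=x_{y3}=x_{y5}=0$. Thus $[M+y(1,3,5)]$ has no pole at these points. By symmetry, it has none at the zeros of $x_{y4}$ and $x_{y6}$. It has degree $-1$, so it is zero. The converse is symmetric.
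\end{proof}

To \emph{frame} a face $(1,2,3,4)$ is to insert a cycle $(z_1,z_2,z_3,z_4)$ and the four edges $iz_i$.

\begin{corollary}\label{cor:frame}
Framing a quadrilateral face of an admissible graph does not change whether it is live. The graph of the cube is dead.
\end{corollary}
\begin{proof}
At most one vertex of the face has degree two, so we may assume $\deg1,\deg3\ge3$. Add $w(2,4)$, $z_3(w,3)$, $z_2(2,z_3)$ and $z_4(4,z_3)$ in this order. A cube move replaces $w$ by $z_1(1,z_2,z_4)$, and the face is framed. Theorem \ref{thm:moves} applies at each step.

The cube is a framed $4$-cycle $C_4$. Here the first step gives $K_{2,3}$, and Theorem \ref{thm:moves} applies to the later ones. As in part 1 of that theorem, $[K_{2,3}]$ is a multiple of $[C_4]$ by Lemma \ref{lem:soft}. But $x_{13}[C_4]$ has degree $-1$ in $x_1$ and no poles, so it is zero.
\end{proof}

\section{Graphs of minimal defect}\label{sec:5}

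Let $\delta_0$ be the smallest defect of a live rigid graph.

\begin{theorem}\label{thm:oneface}
There is a live $3$-connected graph of defect $\delta_0$ in which all faces, with at most one exception, are quadrilaterals.
\end{theorem}

Minimality excludes most poles, and the following lemma shows that the remaining ones do occur.

\begin{lemma}\label{lem:corner}
Let $B$ be a plane graph of defect $\delta_0$, and let $k,a,v,b,j$ be distinct consecutive vertices of a face. Assume that $B+y(a,b)$, $B+y(a,j)$ and $B+y(k,b)$ are admissible, and that the first is live. Then $[B+y(a,v,b,j)]\ne0$ at one of the two points $q$ of Lemma \ref{lem:generic}. Moreover, the graphs
\[ B+y(v,j)\qquad\text{and}\qquad B-bj+y(a,b,j) \]
are live.
\end{lemma}
\begin{proof}
Consider $[B+y(a,b)]$ as a function of $x_y\in\Sigma_{ab}$. Its poles come from vertices of the given face. If $i$ is such a vertex other than $k,a,v,b,j$, then $B+y(a,b,i)$ is rigid and triangle-free of defect $\delta_0-1$. It is dead, so there is no pole along the conic $x_{yi}=0$. Hence
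\[ [B+y(a,b)]=\frac{N}{x_{yv}\,x_{yj}\,x_{yk}} \]
for a nonzero form $N$ of bidegree $(1,1)$. By Lemma \ref{lem:collinear} for $B+y(a,j)$ and $B+y(k,b)$, it vanishes at $p(a;bj)$ and $p(b;ak)$.

Choose affine coordinates $(\xi,\eta)$ on $\PP^1\times\PP^1$ in which these two points and $x_v$ are $(\xi_j,\eta_j)$, $(\xi_k,\eta_k)$ and $(\xi_v,\eta_v)$. No two of them share a coordinate, by Lemma \ref{lem:generic}. Then
\[ N=\kappa\,(\xi-\xi_j)(\eta-\eta_k)+\kappa'\,(\xi-\xi_k)(\eta-\eta_j). \]
The points $q$ are $(\xi_v,\eta_j)$ and $(\xi_j,\eta_v)$. The values of $N$ there are nonzero multiples of $\kappa$ and $\kappa'$. This proves the first claim.

We have found a configuration $(x,q)$ with null graph $B+y(a,v,b,j)$ at which $P_n\ne0$. It lies in $X_{B+y(v,j)}$ by Lemma \ref{lem:X}. The vectors $q,x_a,x_b,x_j$ are independent, since $q\ne p(a;bj)$. So when $x$ is deformed into $X^\circ_{B-bj}$, we can deform $q$ along with it, keeping it null and orthogonal to $x_a,x_b,x_j$. Hence $(x,q)$ also lies in $X_{B-bj+y(a,b,j)}$.
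\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneface}]
By Lemma \ref{lem:3conn} there is a live $3$-connected graph $B$ of defect $\delta_0$. Let $f$ be a face with at least five sides, and let $bj$ be any of its edges. By Lemmas \ref{lem:soft} and \ref{lem:corner}, the graph $B-bj+y(a,b,j)$ is live. It arises by subdividing $bj$ and joining the new vertex to $a$, so it is $3$-connected of defect $\delta_0$. The face $f$ is replaced by a quadrilateral and a face with one side fewer. The face across $bj$ gains a side and keeps its other edges.

Fix a face $F$. If $f\ne F$, repeat this operation along a shortest path from $f$ to $F$ in the dual graph. This lowers $\sum_{f\ne F}(|f|-4)$ by one, and we continue until the sum is zero.
\end{proof}

We need two further lemmas. The first removes a vertex from the exceptional face.

\begin{lemma}\label{lem:absorb}
Let $M$ be admissible of defect $\delta_0$. Let $w$ be a vertex of degree two between a quadrilateral $(a,c,b,w)$ and a face $(\dots,a,w,b,j,k,\dots)$ with at least six sides. If $M+y(w,j)$ is live, then so is $M$.
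\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:corner} to the vertices $k,j,b,w,a$. It shows that $[M+y(a,w,b,j)]$ is nonzero at a point $q$. This point lies on a ruling $\ell$ of $\Sigma_{ab}$ through $p(a;bj)$. So
\[ T=x_{yw}\,x_{wc}\,[M+y(a,b,j)] \]
is a nonzero function of $(x_y,x_w)\in\ell\times\Sigma_{ab}$. In $x_w$ it has degree zero and no poles, so it does not depend on $x_w$. Setting $x_w=x_y$ and using Lemma \ref{lem:twin}, we see that $[M]$ has a pole along $x_w\in\ell$. In particular, $[M]\ne0$.
\end{proof}

\begin{lemma}\label{lem:leaves}
If a rigid graph $M$ with at most two leaves attached is live, then $\delta(M)\ge\delta_0$.
\end{lemma}
\begin{proof}
We use induction on the number of leaves. By Lemma \ref{lem:3conn} we may assume that $M$ is $3$-connected. Let $y$ be a leaf. Let $M^+$ be $M$ together with the other leaf $z$, if there is one. It suffices to find non-adjacent $a,b\in M$ such that $M^+ +y(a,b)$ is live. Indeed, $M+y(a,b)$ is then planar, hence rigid, and its defect is $\delta(M)$.

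Suppose there is no such pair. For $a\in M$, consider $\psi_a=x_{yz}[M^+ +y(a)]$ as a function of $x_y$ on the normal threefold $Q\cap x_a^\perp$. We omit $x_{yz}$ if there is no $z$. Then $\psi_a$ has degree at most $-2$, and its only poles are along $x_{yb}=0$ for neighbours $b$ of $a$ in $M$. Some $\psi_a$ is nonzero. So it has a pole along one of the two planes $\pi\subset Q$ through $x_a$ and such an $x_b$.

The function $x_{yb}\psi_a|_\pi=x_{ya}\psi_b|_\pi$ is nonzero and has negative degree. The first expression shows that its poles are lines containing $x_a$ but not $x_b$, since $M$ has no triangles. The second shows that they contain $x_b$ but not $x_a$. So it has no poles, a contradiction.
\end{proof}

\section{Quadrangulated disks}\label{sec:6}

An \emph{$m$-disk} is a plane graph $D$ whose outer face is bounded by an induced $m$-cycle, and whose inner faces are bounded by $4$-cycles. It is bipartite, and Euler's formula gives $\delta(D)=2+m/2$. Let $D^\square$ be obtained by framing all inner faces. Any two faces of $D^\square$ meet in at most a vertex or an edge. So $D^\square$ is $3$-connected, and it has the same defect as $D$.

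From now on $m=2\delta_0-4$. We call an $m$-disk $D$ \emph{active} if $D^\square+y(a,b)$ is live for a corner $(a,v,b)$ of the outer face. The choice of corner does not matter. This follows from Lemma \ref{lem:corner} if $m\ge6$, and from Theorem \ref{thm:moves} if $m=4$.

\begin{theorem}\label{thm:active}
Every $m$-disk is active.
\end{theorem}

We use three moves between $m$-disks, together with their inverses:
\begin{enumerate}
\item[(a)] add a vertex $w(a,b)$ at a corner $(a,v,b)$ of the outer face;
\item[(b)] delete an interior vertex of degree two;
\item[(c)] perform a cube move at an interior vertex of degree three, provided that the surrounding hexagon is an induced $6$-cycle.
\end{enumerate}

\begin{lemma}\label{lem:invariance}
These moves do not change whether a disk is active.
\end{lemma}
\begin{proof}
For (a), let $j$ follow $a,v,b$ on the boundary, and put $M=D^\square+w(a,b)$. The disk $D$ is active if and only if $M$ is live. By Corollary \ref{cor:frame}, the new disk is active if and only if $M+y(w,j)$ is live. These conditions are equivalent by Lemmas \ref{lem:soft} and \ref{lem:absorb} if $m\ge6$, and by Theorem \ref{thm:moves} if $m=4$.

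For (b) and (c), first apply (a) at each boundary vertex in turn, so that all the original vertices become interior. Delete the vertex at which the move takes place. This leaves a quadrilateral or hexagonal face bounded by an induced cycle. Frame all other inner faces. The result is $3$-connected, and it stays admissible when we add a vertex at an outer corner. Now apply Theorem \ref{thm:moves} to the unframed face, and Corollary \ref{cor:frame} to the quadrilaterals which fill it.
\end{proof}

It remains to connect any two disks. The \emph{strands} of $D$ are the curves which cross each inner face from one edge to the opposite edge. We call $D$ \emph{reduced} if no strand is closed or crosses itself, and no two strands cross twice. A cube move slides a strand over a crossing, so it preserves this property. We use two classical facts on medial graphs, which go back to Steinitz; see \cite{CGV} and \cite[Sections 6--7]{CIM}.
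\begin{enumerate}
\item[(S1)] If $D$ is not reduced, a sequence of cube moves produces an empty loop or lens of strands, that is, an interior vertex of degree at most two.
\item[(S2)] Two reduced disks whose strands pair the boundary edges in the same way are related by cube moves.
\end{enumerate}
These facts do not require the hexagons to be induced, so we have to check that condition.

\begin{lemma}\label{lem:connect}
Any two $m$-disks are related by the moves {\rm(a)}, {\rm(b)}, {\rm(c)} and their inverses.
\end{lemma}
\begin{proof}
We claim that in a non-reduced disk of any perimeter, moves (c) produce an interior vertex of degree two. We use induction on the number of faces. Follow the sequence from (S1). If all its moves are of type (c), we are done, because a disk has no vertex of degree one. Otherwise consider the first move which is not, say at $y(1,3,5)$.

If two of the vertices $2,4,6$ coincide, the hexagon vertex between them is interior of degree two. Otherwise the hexagon has a chord, say $14$. One of the cycles $(1,2,3,4)$ and $(4,5,6,1)$ bounds a $4$-disk $D'$ not containing $y$. If $D'$ is a single face, then $2$ or $6$ is interior of degree two. If not, $D'$ is not reduced, since it has at least two crossings and only two strands reach its boundary. Induction applies to $D'$. Its moves (c) are also moves (c) in the whole disk, because $D'$ is an induced subgraph. This proves the claim. The same argument shows that in a reduced disk every cube move is of type (c).

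By the claim and (b), every disk is related to a reduced one. Number the boundary edges modulo $m$, and lift the pairing to a bijection $\tau$ of $\mathbb Z$ with $i<\tau(i)<i+m$. We have $\tau(i)\ne i+1$, since a strand crossing such a strand would cross it twice. If the strands at $i$ and $i+1$ do not cross, move (a) makes them cross and keeps the disk reduced. When this is no longer possible, $\tau$ is increasing, so $\tau(i)=i+m/2$. Now apply (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:active}]
The graph in Theorem \ref{thm:oneface} is an $m$-disk, with the exceptional face outside. It is active by Corollary \ref{cor:frame} and Lemma \ref{lem:soft}. Lemmas \ref{lem:invariance} and \ref{lem:connect} complete the proof.
\end{proof}

\section{The cusp rule determines the correlator}\label{sec:7}

We finish by exhibiting an $m$-disk which cannot be active.

\begin{proof}[Proof of Theorem \ref{thm:main}]
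Suppose that two solutions differ, and define $\delta_0$ and $m$ as above. If $m=4$, let $D$ be a single quadrilateral. By Theorems \ref{thm:active} and \ref{thm:moves}, the cube $D^\square$ is live. This contradicts Corollary \ref{cor:frame}.

Let $m\ge6$. Take any $(m-2)$-disk $D_0$, for instance a wheel with every other spoke removed. Let $j,b,v,c$ be consecutive on its boundary. In the outer face, add a path $(v,a,k,c)$ with two new vertices $a,k$, and then add $y(a,b)$. The result is an $m$-disk $D$. Its new faces are $(v,a,k,c)$ and $(b,v,a,y)$, and its boundary is $(\dots,j,b,y,a,k,c,\dots)$.

Let $B$ be $D_0^\square$ together with the path $(v,a,k,c)$. It has defect $\delta_0$. Each of the graphs $B+y(a,b)$, $B+y(a,j)$ and $B+y(k,b)$ consists of $D_0^\square$ and a subdivided tripod in its outer face, and each is admissible.

By Theorem \ref{thm:active}, the graph $D^\square+z(y,k)$ is live. Corollary \ref{cor:frame} removes the frames from the two new faces, so $B+y(a,b)+z(y,k)$ is live. Lemma \ref{lem:absorb} removes $z$, so $B+y(a,b)$ is live. Lemma \ref{lem:corner}, applied to $k,a,v,b,j$, now shows that $B+y(v,j)$ is live.

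Delete the edge $ak$ from this graph. What remains is live, and it is the rigid graph $D_0^\square+y(v,j)$ with the two leaves $a$ and $k$ attached. That rigid graph has defect $2+(m-2)/2=\delta_0-1$. This contradicts Lemma \ref{lem:leaves}. Hence $G_n=0$ for all $n$.
\end{proof}

\begin{corollary}\label{cor:finite}
For every $n\ge6$ there is an $N\ge n$ with the following property. Any two tuples $(F_6,\dots,F_N)$ of symmetric planar functions which satisfy the cusp rule, starting from $P_5=1$, have the same $F_n$.
\end{corollary}
\begin{proof}
Let $K_N$ be the finite-dimensional space of such tuples starting from $P_5=0$. For each $n$, the images of the truncation maps $K_N\to K_n$ stabilize as $N$ grows. The stable images form an inverse system with surjective maps. A nonzero element of one of them would therefore extend to a nonzero infinite sequence $(G_n)$. The proof above shows that there is none.
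\end{proof}

\end{document}
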